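\documentclass[prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{An upper bound on the $\eta\to\pi^0\gamma\gamma$ decay width from the
electromagnetic structure of the pion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations of $\eta\to\pi^0\gamma\gamma$ keep a few resonances and give widths
between 0.15 and 0.33~eV, and the MAMI and KLOE measurements differ by as much.
We bound the effect of all heavier resonances in the $\gamma\pi$ channel, in any
number and of any spin. At leading order in $1/N_c$ their couplings are limited by
the pion charge radius, the pion form factor and $L_9+L_{10}$. The one subtraction
constant is estimated from lattice results for the quark condensates in a magnetic
field. We find $\Gamma\le0.26\pm0.03$~eV, where the error is that of the input.
The part of the width with $M_{\gamma\gamma}^2>0.0875$~GeV$^2$ is at most
$0.074\pm0.014$~eV, or $0.060\pm0.012$~eV if the measured $b_1\to\pi\gamma$ width
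is used. The KLOE width respects the bound. The MAMI value for the high mass
part, $0.117\pm0.015$~eV, is two to three standard deviations above it.
\end{abstract}

\maketitle

\section{Introduction}

The width of the $\eta\to\pi^0\gamma\gamma$ decay is still unsettled. The Crystal
Ball at AGS found $\Gamma=0.285\pm0.031\pm0.061$~eV \cite{AGS}, and the A2
experiment at MAMI found $0.330\pm0.030$~eV \cite{A2}. The branching fraction
recently published by KLOE-2 \cite{KLOE} corresponds to $0.128\pm0.023$~eV.
The gap has prompted explanations with new particles \cite{Bal}.

Theory has not decided the question. In chiral perturbation theory the first
large term appears at $O(p^6)$, and it is dominated by vector meson exchange (VMD)
\cite{ABBC}. Axial vector exchange was added in \cite{Ko}. Oset, Pel\'aez and Roca
\cite{OPR} combined VMD with unitarized meson loops and obtained
\begin{equation}
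\Gamma=0.33\pm0.08\ \text{eV}. \label{old}
\end{equation}
Later dispersive studies of $\gamma\gamma\to\pi^0\eta$ gave $0.291\pm0.022$~eV
\cite{DDV} and $0.237^{+0.060}_{-0.043}$~eV \cite{LM}. Vector and scalar exchange
gave $0.18\pm0.01$~eV \cite{EGJR}, which became $0.154\pm0.022$~eV when the
$a_2(1320)$ was included \cite{EGR}. Each of these calculations selects a few
exchanges, and its error does not cover the ones left out. It has therefore
remained open whether heavier mesons can raise the VMD width, about 0.17~eV, to
the MAMI value.

Here we derive an upper limit that holds for an arbitrary heavy spectrum. A meson
exchanged in this decay must couple to $\pi\gamma$, and current algebra fixes the
total strength of such couplings. The sum rules we use are old
\cite{FDG,CR,BEFT}, and large-$N_c$ dispersion relations for pions and photons
have been studied in \cite{AR,MPS}. To our knowledge, the resulting bound on the
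decay is new, as is the lattice estimate of its subtraction constant.

\section{VMD contribution}

Let $s=M_{\gamma\gamma}^2$, and let $t$ and $u$ be the two squared $\pi^0\gamma$
masses. We define
\begin{equation}
s_0=m_\eta^2+m_\pi^2,\quad w=t+u=s_0-s,\quad p=tu,\quad
p_0=m_\pi^2m_\eta^2,\quad \lambda=w^2-4p_0 .
\end{equation}
In the Dalitz plot $m_\pi^2\le t,u\le m_\eta^2$ and
$p-p_0=\frac14\lambda\sin^2\theta$, with $\theta$ the helicity angle in the
$\gamma\gamma$ frame. We write the helicity amplitudes of \cite{LM} as
$L_{++}=-sF$ and $L_{+-}=(p-p_0)G$. The functions $F$ and $G$ are symmetric in
$t,u$ and free of kinematic singularities, and
\begin{equation}
\frac{d^2\Gamma}{ds\,dt}={\cal N}\left[s^2|F|^2+(p-p_0)^2|G|^2\right],\qquad
{\cal N}=\frac{\alpha^2}{16\pi m_\eta^3}. \label{rate}
\end{equation}

The exchange of $V=\rho,\omega,\phi$ gives $G_V=\sum_V c_V\,g_{m_V^2}$ and
$F_V=\sum_V c_V\,k_{m_V^2}$, where
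\begin{equation}
g_x=\frac1{x-t}+\frac1{x-u}=\frac{2x-w}{D_x(p)},\qquad
k_x=\frac t{x-t}+\frac u{x-u}=\frac{xw-2p}{D_x(p)},
\end{equation}
and $D_x(p)=x^2-xw+p$. The constants are
$c_V=g_{V\pi\gamma}g_{V\eta\gamma}/(16\pi\alpha)$. The couplings extracted from
radiative decays in \cite{EGR} give
\begin{equation}
c_\rho+c_\omega=0.551\pm0.031\ \text{GeV}^{-2},\qquad c_\phi=0.0234\ \text{GeV}^{-2}.
\end{equation}
We place the $\rho$ and $\omega$ at their weighted squared mass, 0.6065~GeV$^2$.

\section{Other mechanisms}

We work in the isospin limit and make four assumptions.
\begin{enumerate}
\item The amplitudes obey the usual fixed-$s$ and backward dispersion relations,
with Regge asymptotics governed by meson trajectories, which lie below $J=1$ in the
range used.
\item The $\gamma\pi$ channel is saturated by narrow mesons, and there are no
mesons of isospin 2. This is the leading order in $1/N_c$ \cite{Nc}.
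\item The heavy mesons obey nonet symmetry, in the weak form of
Eq.~(\ref{nonet}) below.
\item Let $x$ be the squared mass of a meson that couples to $\pi\gamma$. The
$1^{+-}$ states have $x\ge x_+=1.35$~GeV$^2$, and the excited $1^{--}$ states have
$x\ge x_-=1.9$~GeV$^2$. All states with $J\ge2$, except the $a_2(1320)$, have
$x\ge x_2=2.7$~GeV$^2$.
\end{enumerate}
These three masses lie just below the $h_1(1170)$, the $\omega(1420)$ and the
$\omega_3(1670)$ \cite{PDG}. Nothing else is assumed about the heavy spectrum.

In $\gamma\pi^0\to\gamma\eta$, $L_{+-}$ conserves the photon helicity and $L_{++}$
flips it. A $C$-odd meson $X$ of spin $J\ge1$ and parity $P$ produces the poles
\begin{equation}
L_{+-}\to-\frac{c_XK\,d^J_{11}}{x-t},\qquad
L_{++}\to\frac{\nu_Xc_XK\,d^J_{1,-1}}{x-t}.
\end{equation}
Here $K=(x-m_\pi^2)(x-m_\eta^2)$, $\nu_X=P(-1)^J$, and the cosine of the scattering
angle is $1+2\xi$ with $\xi=sx/K$. In terms of the Jacobi polynomials
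$\Pi_J(\xi)=P^{(0,2)}_{J-1}(1+2\xi)$ and
$\tilde\Pi_J(\xi)=P^{(2,0)}_{J-1}(1+2\xi)$, one has $d^J_{11}=(1+\xi)\Pi_J$ and
$d^J_{1,-1}=-\xi\tilde\Pi_J$. Since $p-p_0=-K(1+\xi)$ at the pole,
\begin{equation}
G\to\frac{c_X\Pi_J(\xi)}{x-t},\qquad
F\to\frac{\nu_Xc_X\,x\,\tilde\Pi_J(\xi)}{x-t}. \label{poles}
\end{equation}

At fixed $s$, $G$ falls like $t^{\alpha(s)-2}$ and needs no subtraction:
\begin{equation}
G=\sum_Xc_X\,\Pi_J(\xi)\,g_x . \label{Grep}
\end{equation}
This sum is the whole amplitude. A separate $a_2(1320)$ term in the
$\gamma\gamma$ channel would be double counting, so its sign is not needed.

For $F$ we first remove the spin one terms $\sigma_Xc_Xk_x$, where $\sigma_X=-P$.
For the remainder we write a dispersion relation in $w$ along the curve $p=p_0$,
subtracted at $w=0$. On this curve the poles are at $\xi=-1$, where
$\nu_X\tilde\Pi_J=\sigma_X$. We then reach the rest of the Dalitz plot with a
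fixed-$s$ relation subtracted at $p=p_0$. The result is
\begin{align}
F&=\sum_{J=1}\sigma_Xc_Xk_x+F_0+F_S(s)
+\sum_{J\ge2}c_X\left[\sigma_XT_x-\nu_X\tilde\Pi_J(\xi)\,
\frac{x(2x-w)(p-p_0)}{D_x(p)D_x(p_0)}\right], \label{Frep}\\
T_x&=\frac{x^2-p_0}{x^2+p_0}\,\frac{xw}{D_x(p_0)},\qquad
F_S(s)=-\frac w\pi\int_{(m_\pi+m_\eta)^2}^\infty ds'\,
\frac{{\rm Im}\,F(s')|_{\theta=0}}{(s'-s_0)(s'-s)} .
\end{align}

The integral $F_S$ contains the kaon loops and $\pi\eta$ rescattering, and is
dominated by the $a_0(980)$. A scalar of mass $M$ contributes
\begin{equation}
|F_S|=\frac{r\,w}{(M^2-s_0)(M^2-s)},\qquad
r^2=\frac{16\,\Gamma_{\gamma\gamma}\Gamma_{\pi\eta}}{\alpha^2\sqrt{\lambda(M^2)}} .
\end{equation}
With $\Gamma_{\gamma\gamma}B(\pi\eta)=0.21^{+0.08}_{-0.04}$~keV and a total width
of $75\pm25$~MeV \cite{PDG}, we get $r=0.087$ and $|F_S|/w\simeq0.16$~GeV$^{-4}$.
The upper ends of both ranges give 0.22. A second state of the same residue at
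1.3~GeV would add 0.04. We therefore take as input
\begin{equation}
|F_S|\le h\,w,\qquad h=0.20\pm0.07\ \text{GeV}^{-4},
\end{equation}
and always use the sign that raises the rate.

The constant $F_0$ vanishes for $m_\pi\to0$ by the soft pion theorem, which
Ref.~\cite{LM} imposes as an Adler zero. Its leading correction can be computed.
At $O(p^6)$, operators with derivatives on the mesons contribute to $F$ in
proportion to $p_\pi\cdot p_\eta=w/2$, so only the quark mass term survives at
$w=0$. In a constant magnetic field $B$ this term is
\begin{equation}
{\cal L}=\hat m\left[|\langle\bar uu\rangle_B|\cos\theta_u
+|\langle\bar dd\rangle_B|\cos\theta_d\right],\qquad
\theta_{u,d}=(\eta\cos\varphi\pm\pi^0)/f_\pi ,
\end{equation}
where $\varphi\simeq41^\circ$ is the $\eta$--$\eta'$ angle in the flavor basis. The
lattice calculation \cite{Bali} gives
$\hat m(|\langle\bar uu\rangle_B|-|\langle\bar dd\rangle_B|)
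=\frac12m_\pi^2f_0^2\,\chi\,(eB)^2$, with $f_0=86$~MeV and
$\chi=2.25\pm0.50$~GeV$^{-4}$ at $eB=0.2$~GeV$^2$. A constant $F_0$ corresponds to
${\cal L}=e^2F_0({\bf B}^2-{\bf E}^2)\pi^0\eta$, with the sign fixed by the
paramagnetism of vector exchange. Matching the $\pi^0\eta$ terms,
\begin{equation}
F_0=-\frac{f_0^2}{2f_\pi^2}\,\chi\,m_\pi^2\cos\varphi+O(m_\pi^2m_\eta^2)
=-0.013\pm0.020\ \text{GeV}^{-2}.
\end{equation}
The error is an estimate of the higher order term, whose natural size is
$2(c_\rho+c_\omega)p_0/m_\rho^4=0.016$~GeV$^{-2}$.

\section{Constraints from the pion}

For a $C$-odd isoscalar $X$ we define a strength $a_X\ge0$ by
\begin{equation}
\Gamma(X\to\pi^0\gamma)=\frac{\alpha\,a_X\,(x-m_\pi^2)^3}{2(2J+1)\,x^{3/2}} .
\end{equation}
The same formula for $Y^\pm\to\pi^\pm\gamma$ defines $b_Y\ge0$ for a $C$-even
isovector $Y$. These strengths are the residues of Eq.~(\ref{poles}) for pion
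Compton scattering, where $\xi$ becomes $\xi_\pi=sx/(x-m_\pi^2)^2$. The measured
widths \cite{EGR,PDG}, among them $640\pm246$~keV for the $a_1$ and
$311\pm25$~keV for the $a_2$, give in GeV$^{-2}$
\begin{equation}
a_\omega=1.374\pm0.039,\qquad b_{a_1}=0.29\pm0.11,\qquad b_{a_2}=0.193\pm0.016 .
\end{equation}

From now on $X$ labels a heavy isoscalar together with its degenerate isovector
partner. Nonet symmetry puts their $\pi^0\gamma$ couplings in the ratio
$1:\frac13$ and, on the same scale, their $\eta\gamma$ couplings at
$\frac13\cos\varphi$ and $\cos\varphi$. A spin $J$ vertex contains $J$ powers of
the photon momentum, one of which is already in $K$. Hence
$c_X=\frac23\cos\varphi\,\varrho^{J-1}a_X$, with
$\varrho=(x-m_\eta^2)/(x-m_\pi^2)<1$. We need only
\begin{equation}
0\le c_X\le\kappa\,\varrho^{J-1}a_X,\qquad\kappa=0.50 . \label{nonet}
\end{equation}
For the ground state the measured ratio is $(c_\rho+c_\omega)/a_\omega=0.40$.

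The Fubini--Dashen--Gell-Mann sum rule \cite{FDG} concerns the amplitude $G$ for two
isovector currents, antisymmetric in their isospin indices $a,b$. It states that
the sum of the residues in $t$ is proportional to the pion form factor $F_\pi(s)$.
The pion pole has residue $2/s$ in our normalization, so the sum is $2F_\pi(s)/s$.
Isoscalar and isovector states enter with equal weight, because their tensors
$\delta_{ai}\delta_{bj}$ and $\delta_{ab}\delta_{ij}-\delta_{aj}\delta_{bi}$ have
the same antisymmetric part. Thus
\begin{equation}
R(s)\equiv\frac{2[F_\pi(s)-1]}s=\sum a_X\Pi_J(\xi_\pi)+\sum b_Y\Pi_J(\xi_\pi),
\label{FDGM}
\end{equation}
where the sums include the light states. At $s=0$ this is the Cabibbo--Radicati
relation \cite{CR}, with $R(0)=\langle r_\pi^2\rangle/3=3.72\pm0.05$~GeV$^{-2}$.

A second sum rule separates the two parities. Consider the difference of the
amplitudes $F$ for $\pi^\pm$ and $\pi^0$ Compton scattering in the chiral limit.
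It has isospin 2 in the $\gamma\gamma$ channel, and so has no singularities in $s$.
At $t=0$ it falls like $u^{\alpha(0)-1}$, and therefore equals
$\sum\sigma_Yb_Y\,x/(x-u)-\sum\sigma_Xa_X\,x/(x-u)$. Its value at $u=0$ is
$-4(L_9+L_{10})/f_\pi^2$ \cite{BC}. This gives
\begin{equation}
\sum\sigma_Xa_X-\sum\sigma_Yb_Y={\cal D}\equiv\frac{4(L_9+L_{10})}{f_\pi^2}
=0.68\pm0.20\ \text{GeV}^{-2}, \label{back}
\end{equation}
which is the isospin 2 part of the backward sum rule for polarizabilities
\cite{BEFT}. We have used $L_9+L_{10}=1.44\times10^{-3}$, as quoted in \cite{LM},
and assigned a 30\% error for corrections. In the sum and the difference of
Eqs.~(\ref{FDGM}) at $s=0$ and (\ref{back}), every term is nonnegative. For the
heavy states this implies
\begin{align}
\sum_{P=+}a_X&\le U_+=\tfrac12[R(0)-{\cal D}]=1.52\pm0.10\ \text{GeV}^{-2},
\label{Up}\\
\sum_{P=-}a_X&\le U_-=\tfrac12[R(0)+{\cal D}]-a_\omega-b_{a_1}-b_{a_2}
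=0.34\pm0.16\ \text{GeV}^{-2}. \label{Um}
\end{align}

The spacelike form factor limits the spin one states, for which $\Pi_1=1$ at all
$s$. We take $s=-0.6$~GeV$^2$, so that $y=-\xi_\pi\le0.226$ for $x\ge x_2$, and show
that
\begin{equation}
\Pi_J(-y)\ge-0.56\qquad\text{for all }J\ge2,\quad 0\le y\le0.226 . \label{jac}
\end{equation}
This is immediate for $\Pi_2=1-4y$ and $\Pi_3=1-10y+15y^2$. For $J\ge4$, put
$z=1-2y$ and $j=J(J+1)$, and use the Legendre form
\begin{equation}
(1-y)\,\Pi_J(-y)=d^J_{11}=P_J(z)+(1-z)P_J'(z)/j .
\end{equation}
Let $z_J$ be the largest zero of $P_J'$ and $\mu_J=|P_J(z_J)|$. Szeg\H{o} \cite{Sz}
proved that $\mu_J$ decreases with $J$, so $\mu_J\le\mu_4=3/7$. For $z\ge z_J$ we
have $P_J'\ge0$, and then $d^J_{11}\ge-\mu_J$. For $0\le z\le z_J$, the function
$P_J^2+(1-z^2)P_J'^2/j$ has derivative $2zP_J'^2/j\ge0$, so it is at most $\mu_J^2$.
The Cauchy--Schwarz inequality then gives
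$|d^J_{11}|\le\mu_J[1+y/(j(1-y))]^{1/2}\le0.432$. Dividing by $1-y\ge0.774$ proves
Eq.~(\ref{jac}).

In the combination $R(-0.6)+0.56\,R(0)$, every spin one state thus has weight 1.56,
the $a_2$ has weight 0.147, and all other weights are nonnegative. We take
$F_\pi(-0.6)=0.45\pm0.03$, which covers the measured value 0.433 \cite{Huber} and
the monopole value 0.47. For the heavy states we obtain
\begin{equation}
\sum_{J=1}a_X\le U_1=\frac{R(-0.6)+0.56R(0)-0.147\,b_{a_2}}{1.56}
-a_\omega-b_{a_1}=0.82\pm0.14\ \text{GeV}^{-2}. \label{U1}
\end{equation}
With nonet symmetry this predicts $\Gamma(b_1\to\pi\gamma)\le0.20\pm0.03$~MeV. The
measured width, $0.23\pm0.06$~MeV \cite{PDG}, corresponds to
$a_{h_1}=0.95\pm0.25$~GeV$^{-2}$ and saturates the limit within errors.

Finally, the timelike form factor controls the growth of the high spin terms for
$s>0$. With $n=J-1$, the coefficients of $\Pi_J=\sum_{k=0}^n\pi_k\xi^k$ satisfy
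\begin{equation}
\pi_0=1,\qquad \pi_{k+1}=\pi_k\,\frac{(n-k)(n+k+3)}{(k+1)^2}\ge0 .
\end{equation}
Those of $\tilde\Pi_J$ are
\begin{equation}
\pi_k\,\frac{(n+1)(n+2)}{(k+1)(k+2)}=\pi_k+\frac{k+1}{k+2}\,\pi_{k+1},
\end{equation}
so $0<\tilde\Pi_J\le\Pi_J+(\Pi_J-1)/\xi$ for $\xi>0$. Since $\xi=\xi_\pi/\varrho$,
Eq.~(\ref{nonet}) gives $c_X\xi^k\le\kappa a_X\xi_\pi^k$ for every $k\le n$. Using
Eq.~(\ref{FDGM}) and $\xi_\pi\ge s/x$, we find
\begin{align}
\sum_{J\ge2}c_X[\Pi_J(\xi)-1]&\le\kappa V(s),\qquad V(s)\equiv R(s)-R(0),
\label{V}\\
\sum_{J\ge2}\frac{c_X\tilde\Pi_J(\xi)}x&\le
\kappa\left[\frac{U_++U_-+V(s)}{x_2}+\frac{V(s)}s\right]. \label{Vt}
\end{align}
In the decay region we use the monopole $R(s)=R(0)/[1-sR(0)/2]$.

\section{Results}

The whole heavy spectrum can now be reduced to four nonnegative numbers,
\begin{equation}
n_+=\sum_{1^+}\frac{c_Xx_+}{\kappa x},\quad
n_-=\sum_{1^-}\frac{c_X}\kappa,\quad
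N_+=\sum_{J\ge2,\,P=+}\frac{c_Xx_2}{\kappa x},\quad
N_-=\sum_{J\ge2,\,P=-}\frac{c_X}\kappa .
\end{equation}
By Eqs.~(\ref{nonet}), (\ref{Up}), (\ref{Um}) and (\ref{U1}), they obey
\begin{equation}
n_++N_+\le U_+,\qquad n_-+N_-\le U_-,\qquad n_++n_-\le U_1 . \label{poly}
\end{equation}
Since $t,u>0$, both $xg_x$ and $k_x$ decrease with $x$, and $k_x\ge w/x$. Also
$w/x\le T_x\le w/(x-w)$, where the first inequality follows from $xw\ge3p_0$.
Inserting these facts and Eqs.~(\ref{V}) and (\ref{Vt}) into Eqs.~(\ref{Grep}) and
(\ref{Frep}) gives $0<G\le\bar G$ and $F\le\bar F$ at every point of the Dalitz plot,
with
\begin{align}
\bar G&=G_V+\kappa\left[n_+g_{x_+}+n_-g_{x_-}+(N_++N_-+V)\,g_{x_2}\right],
\label{Gbar}\\
\bar F&=F_V+F_0+hw+E+\kappa\left[n_-k_{x_-}+\frac{N_-w}{x_2-w}
-\frac{n_+w}{x_+}-\frac{N_+w}{x_2}\right], \label{Fbar}\\
E&=\kappa\,(p-p_0)\,\frac{2x_2-w}{(x_2-w)^2}
\left[\frac{U_++U_-+V}{x_2}+\frac Vs\right].
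\end{align}

The amplitude $F$ is also positive. In GeV$^{-4}$, the possible negative
contributions to $F/w$ are at most 0.088 from $F_0$, 0.200 from $F_S$, 0.213 from
$E$, and $\kappa[U_1/(x_+-m_\eta^2)+(U_+-U_1)/(x_2-s_0)]=0.538$ from the positive
parity states. Their sum is 1.04, while $k_x\ge w/(x-w/2)$ gives $F_V/w>1.05$.
The rate (\ref{rate}) is therefore bounded by the same expression with $\bar F$ and
$\bar G$.

It remains to maximize over the region (\ref{poly}). Both $\bar F$ and $\bar G$
increase with $n_-$ and $N_-$, and faster with $n_-$. We may thus set
$n_-=\min(U_-,U_1-n_+)$ and $N_-=U_--n_-$. The line $n_+=U_1-U_-$ divides the
remaining domain into two quadrilaterals. On each of them the rate, integrated with
any nonnegative weight, is a convex function of $(n_+,N_+)$. Its maximum is then
at one of the six corners listed in Table~\ref{t2}. This proves an upper bound
for every part of the Dalitz plot.

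We divide the spectrum at $s=0.0875$~GeV$^2$, a bin edge of both experiments, into
a low part $L$ and a high part $H$. In each part,
\begin{equation}
\Gamma=\Phi_2\langle G^2\rangle+\Phi_0\langle(F/w)^2\rangle,\qquad
\Phi_2=\frac{\cal N}{30}\int ds\,\lambda^{5/2},\qquad
\Phi_0={\cal N}\int ds\,s^2w^2\sqrt\lambda .
\end{equation}
The integrals are elementary. The functions $G$ and $F/w$ vary slowly, and we
evaluate them at the mean values $\bar w,\bar p$ of the corresponding weight, using
$\bar p-p_0=\frac3{14}\langle\lambda\rangle$ for $G$ and
$\frac16\langle\lambda\rangle$ for $F$. The error is of second order in the
variation and below 1\%. As a check, the VMD row of Table~\ref{t1} gives 0.165~eV,
against 0.166~eV from the full integration in \cite{EGR}.

\begin{table}[h]
\begin{tabular}{|l||c|c||c|c|}\hline
 &$\bar G$, $L$&$\bar G$, $H$&$\bar F/w$, $L$&$\bar F/w$, $H$\\ \hline\hline
$\Phi$ (eV GeV$^8$)&0.01442&0.000789&0.01915&0.03300\\
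$\bar w$&0.2894&0.2139&0.2569&0.1956\\
$\bar p$&0.01884&0.01063&0.01288&0.00828\\ \hline
VMD alone&2.463&2.263&1.267&1.142\\ \hline
constant term&2.545&2.610&1.524&1.335\\
coefficient of $n_+$&0.831&0.805&$-0.370$&$-0.370$\\
coefficient of $n_-$&0.570&0.558&0.287&0.280\\
coefficient of $N_+$&0.391&0.386&$-0.185$&$-0.185$\\
coefficient of $N_-$&0.391&0.386&0.205&0.200\\ \hline
\end{tabular}
\caption{Phase space factors and the terms of Eqs.~(\ref{Gbar}) and (\ref{Fbar}), in
GeV units. The constant term includes VMD.}\label{t1}
\end{table}

\begin{table}[h]
\begin{tabular}{|cccc||c|c|c|}\hline
$n_+$&$n_-$&$N_+$&$N_-$&$\Gamma_L$&$\Gamma_H$&$\Gamma$\\ \hline\hline
0&0.34&0&0&0.159&0.074&0.232\\
0&0.34&1.52&0&0.195&0.053&0.247\\
0.48&0.34&0&0&0.182&0.060&0.242\\
0.48&0.34&1.04&0&0.211&0.047&0.259\\
0.82&0&0&0.34&0.195&0.049&0.244\\
0.82&0&0.70&0.34&0.216&0.042&0.258\\ \hline
\end{tabular}
\caption{The six corners, in GeV$^{-2}$, and their widths, in eV.}\label{t2}
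\end{table}

The largest entries of Table~\ref{t2} give our main result,
\begin{equation}
\Gamma\le0.26\pm0.03\ \text{eV},\qquad \Gamma_H\le0.074\pm0.014\ \text{eV}.
\label{main}
\end{equation}
The errors come from the input, propagated linearly and added in quadrature. For
$\Gamma$ they are 0.022 from the vector couplings, 0.012 from $U_\pm$ and $U_1$,
0.011 from $F_0$ and 0.008 from $h$. For $\Gamma_H$ they are 0.006, 0.005, 0.010
and 0.007. Two further limits follow from $\bar G$ alone and do not involve $F_0$ or
$h$. The width into photons of opposite helicity in their rest frame is at most
$0.20\pm0.02$~eV, and $d\Gamma/ds\le5.1\pm0.5$~eV/GeV$^2$ at $s=0$.

No radiative width of a heavy $C$-odd meson enters Eq.~(\ref{main}). If we use the
$b_1$ width, lowered by one standard deviation, and take $c_X/a_X$ as small as the
ground state value 0.40, we still find $n_+>0.48$~GeV$^{-2}$. Only the last four
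corners then remain, and
\begin{equation}
\Gamma_H\le0.060\pm0.012\ \text{eV}. \label{withb1}
\end{equation}
The bound on $\Gamma$ is not far from what known states produce. Keeping only
$n_+=0.82$~GeV$^{-2}$, with $V=E=0$, gives 0.20~eV.

The isospin violating $\pi^+\pi^-$ loop \cite{ABBC,LM} lies outside the derivation,
and we can only estimate it. Its one-loop form is
\begin{equation}
F_{\pi\pi}=\frac{\epsilon\,(3s-4m_{\pi^+}^2)}{8\pi^2s\,(m_\eta^2-m_\pi^2)}
\left[\frac{m_{\pi^+}^2}s\left(\pi+i\ln\frac{1+\beta}{1-\beta}\right)^2-1\right],
\qquad\beta^2=1-\frac{4m_{\pi^+}^2}s ,
\end{equation}
where $\epsilon\simeq0.23$ reproduces the $\eta\to\pi^+\pi^-\pi^0$ rate. It is
0.03~GeV$^{-2}$ at threshold and becomes almost imaginary above $s=0.12$~GeV$^2$.
It adds roughly 0.007~eV to $\Gamma$ and 0.004~eV to $\Gamma_H$, and we include
these shifts when comparing with data.

The KLOE width satisfies Eq.~(\ref{main}), and so do the central values of
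\cite{LM,EGJR,EGR}. The central values of Eq.~(\ref{old}) and of \cite{DDV} are
above it. The MAMI total width exceeds the bound by 1.6 standard deviations, which
is not significant by itself. The spectrum is more telling. The three highest bins
of \cite{A2} contain $1.97\pm0.41$, $1.77\pm0.36$ and $0.95\pm0.23$~eV/GeV$^2$, and
add up to
\begin{equation}
\Gamma_H^{\rm MAMI}=0.117\pm0.015\ \text{eV}.
\end{equation}
This is 1.9 standard deviations above Eq.~(\ref{main}) and 2.8 above
Eq.~(\ref{withb1}). The origin of the limit is simple. Only negative parity
exchanges add to $F$ on the curve $p=p_0$, and the $\omega$, $a_1$ and $a_2$ use up
most of the strength that Eq.~(\ref{Um}) allows them.

The bounds are conditional on assumptions 1--4, and $F_0$ and $h$ are estimated
rather than bounded. In particular, finite widths and the nonresonant $\gamma\pi$
continuum are $1/N_c$ effects that we do not control. Two variations indicate the
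margin. Lowering $x_-$ to 1~GeV$^2$, near the $K\bar K$ threshold, raises the two
limits in Eq.~(\ref{main}) to 0.29 and 0.084~eV. Raising the limit on $\Gamma$ to
0.33~eV requires $\kappa\simeq0.8$, twice the value measured for the ground state.

\section{Summary}

The unknown resonances in the $\gamma\pi$ channel of $\eta\to\pi^0\gamma\gamma$ are
limited by the electromagnetic structure of the pion. At leading order in $1/N_c$,
no choice of their number, spins and couplings takes the width above
$0.26\pm0.03$~eV. This replaces an unquantified truncation error of earlier
calculations by an explicit upper limit. The limit accommodates the KLOE width and
disfavors, without excluding, the high mass part of the MAMI spectrum. With the
measured $b_1$ width, it allows at most about half of the MAMI rate above
$M_{\gamma\gamma}^2=0.0875$~GeV$^2$, which the JEF experiment at Jefferson Lab can
test.

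\end{document}
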